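\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,cite}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\jj}{\mathfrak j}
\newcommand{\EE}{\mathcal E}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Projective modules and quivers for arbitrary finite monoids]{Projective indecomposable modules and quivers for arbitrary finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

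\begin{document}
\begin{abstract}
We construct the projective indecomposable modules and describe the quiver of the algebra of any finite monoid over any field. Margolis and Steinberg built the projective indecomposables from generalized Green's classes for right Fountain monoids with right invertible sandwich matrices, in good characteristic. We show that the Fountain condition is automatic and that their decomposition holds over every commutative ring. For an arbitrary monoid we determine which simple modules have a projective cover of this form. In characteristic zero, all the projective indecomposables are obtained from explicit weighted sums of idempotents.
\end{abstract}
\maketitle

\section{Introduction}

Much of the recent interest in monoid algebras goes back to Bidigare, Hanlon and Rockmore~\cite{BHR}, who found the eigenvalues of several card-shuffling Markov chains by means of the face monoid of a hyperplane arrangement. Brown~\cite{Brown} extended their analysis to left regular bands, and obtained idempotents of the algebra as polynomials in a weighted sum of elements of the band. Since then there has been a sustained effort to read off the projective indecomposable modules and the quiver of a monoid algebra from the monoid.

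This has been done one class at a time. Saliola treated left regular bands~\cite{Saliola}, and Denton, Hivert, Schilling and Thi\'ery treated $\mathscr J$-trivial monoids~\cite{DHST}. Primitive idempotents for $\mathscr R$-trivial monoids were found in~\cite{BBBS}. Regular monoids, whose complex algebras are quasi-hereditary, were studied by Putcha~\cite{Putcha} and by Margolis and Steinberg~\cite{rrbg}. The latter authors also reduced the quiver of a rectangular monoid, in any characteristic, to group representation theory~\cite{DO}.

Our starting point is their paper~\cite{MS}. Say that a field has \emph{good characteristic} if its characteristic divides the order of no maximal subgroup. They prove that, for a right Fountain monoid in good characteristic, the modules $\Bbbk\til L_e\otimes_{\Bbbk G_e}V$ are the projective indecomposables exactly when the sandwich matrices are right invertible~\cite[Theorem~4.7]{MS}. From this they compute, again in good characteristic, the quiver of a monoid in the class $\mathbf{ER}$ of monoids whose idempotents generate an $\mathscr R$-trivial monoid~\cite[Theorem~5.10]{MS}.

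Similar projective modules were later found for certain Ehresmann semigroups by Margolis and Stein~\cite{MStein}, and for certain reduced $E$-Fountain semigroups by Stein~\cite{Stein}. Steinberg has developed the modular theory~\cite{Modular} and has computed $\Ext$ topologically between modules of special types~\cite{Topology}. Most recently, he showed that the algebras of bands and of $\mathscr R$-trivial monoids have quiver presentations over $\mathbb Z$~\cite{Band,Rtrivial}. For a general monoid the Cartan matrix can be found from characters~\cite{Thiery}, but we know of no earlier description of the projective indecomposables or of the quiver.

In this paper we remove all three hypotheses of~\cite[Theorem~4.7]{MS}. For an arbitrary finite monoid we replace $\til L_e$ by a possibly larger set $\wh L_e$. Over any field, we determine for each simple module separately whether $\wh L_e$ provides its projective cover (Theorem~\ref{t:local}). We prove that right invertibility of the sandwich matrices forces a monoid to be right Fountain (Theorem~\ref{t:fountain}), and that over any commutative ring it is equivalent to projectivity of the modules $\Bbbk\til L_e$ (Theorem~\ref{t:main}).

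When right invertibility fails, a different construction is needed. In characteristic zero, we show that the projective indecomposables of every monoid $M$ of order $n$ are the modules
\[\{a\in\Bbbk Me\mid aw_e^n=0\}\otimes_{\Bbbk G_e}V,\]
where $w_e$ is an explicit integer combination of the idempotents below $e$ (Theorem~\ref{t:char0}). The reason is that the sum of the idempotents of a $\mathscr J$-class acts as a Gram matrix. A less canonical formula covers every field (Proposition~\ref{p:anyfield}).

We then express the quiver of any finite monoid, over any splitting field, through a bimodule built from the null spaces of the sandwich matrices (Theorem~\ref{t:quiver}). If those matrices are von Neumann regular, as they always are in good characteristic, then the arrows coming from the maximal subgroups split off (Theorem~\ref{t:regular}). This yields the quivers of monoids in $\mathbf{ER}$ and of block groups in all characteristics. It also extends Steinberg's integral presentations, up to Morita equivalence, from $\mathscr R$-trivial monoids to all aperiodic monoids in $\mathbf{ER}$.

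The answers for general monoids involve linear algebra. We do not claim a combinatorial basis for the projective modules outside the range of Theorem~\ref{t:local}. For quivers, Example~\ref{e:char} shows that no count of equivalence classes that is independent of the field can work in general.

Section~2 fixes notation. Section~3 introduces the sets $\wh L_e$ and relates them to Fountain monoids. Projective modules are constructed in Section~4, and quivers are computed in Section~5.

\section{Preliminaries}

Throughout, $M$ is a finite monoid of order $n$, $\Bbbk$ is a nonzero commutative ring and $A=\Bbbk M$.

\subsection{Finite monoids}
Background can be found in~\cite{qtheor,repbook}. We write $L_m$, $R_m$, $J_m$ for the Green's classes of $m$ and $m^\omega$ for its idempotent power. The set of idempotents is $E(M)$, and $G_e$ is the group of units of $eMe$. For idempotents, $f\leq e$ means $f\in eMe$. Put $I(e)=\{m\mid e\notin MmM\}$, a possibly empty ideal. Stability of finite monoids gives
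\[Me\setminus L_e=I(e)e,\qquad eM\setminus R_e=eI(e),\qquad eMe\setminus G_e=eI(e)e.\]
We make $\Bbbk L_m$ a left $A$-module and $\Bbbk R_m$ a right $A$-module by declaring products that leave the class to be zero. Up to isomorphism these modules depend only on $J_m$.

Let $\pi_e\colon\Bbbk[eMe]\to\Bbbk G_e$ be the homomorphism fixing $G_e$ and killing the other elements of $eMe$. The group $G_e$ acts freely on the right of $L_e$ and on the left of $R_e$. Choose orbit representatives $\rho_a\in L_e$ and $\lambda_b\in R_e$. The \emph{sandwich matrix} of $J_e$ is given by $P(b,a)=\pi_e(\lambda_b\rho_a)$, and its rows correspond to the $\mathscr L$-classes of $J_e$. We always view $P$ over $\Bbbk G_e$, and call it \emph{regular} if $PQP=P$ for some matrix $Q$. None of the properties of $P$ used below depends on the choices made.

We identify $\sum\rho_ac_a\in\Bbbk L_e$ with the column $c$ over $\Bbbk G_e$, and elements of $\Bbbk R_e$ with rows. As in Munn's classical theory, for a matrix $Q$ over $\Bbbk G_e$ the element
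\begin{equation}\label{eq:u}
u(Q)=\sum_{a,b}\rho_aQ(a,b)\lambda_b\in\Bbbk J_e
\end{equation}
acts on $\Bbbk L_e$ by $c\mapsto QPc$ and on $\Bbbk R_e$ by $c\mapsto cPQ$.

Let $\Phi_e$ be the $R_e\times L_e$ matrix with $\Phi_e(r,x)=1$ if $rx=e$, and $0$ otherwise. If $x\in\Bbbk L_e$ has column $c$, then the coefficient of $h\in G_e$ in $(Pc)_b$ is the entry of $\Phi_ex$ at $h^{-1}\lambda_b$. So $P$ and $\Phi_e$ have the same null space
\[Z_e=\{x\in\Bbbk L_e\mid \pi_e(rx)=0\text{ for all }r\in eM\},\]
which is a submodule of $\Bbbk L_e$.

A monoid lies in $\mathbf{ER}$ if and only if no two distinct idempotents are $\mathscr R$-equivalent. A \emph{block group} is a monoid satisfying both this condition and its dual. The following is well known.

\begin{Lemma}\label{l:ER}
Let $M\in\mathbf{ER}$ and $e\in E(M)$. For each $x\in L_e$ there is a unique $x^*\in R_e$ with $x^*x=e$, and $x\mapsto x^*$ is onto $R_e$. The sandwich matrix of $J_e$ is right invertible over $\Bbbk G_e$ for every $\Bbbk$.
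\end{Lemma}
\begin{proof}
Existence and surjectivity follow from the definitions of $\mathscr L$ and $\mathscr R$. If $r,r'\in R_e$ and $rx=e=r'x$, then $xr$ and $xr'$ are idempotents in $R_x$. Hence they are equal, and $r=rxr=rxr'=r'$. It follows that each column of $P$ has exactly one nonzero entry and each row has at least one. These entries are units, so $P$ is right invertible.
\end{proof}

\subsection{Finite dimensional algebras}
In the rest of this section $\Bbbk$ is a field, modules are finite dimensional and $D$ denotes the vector space dual; see~\cite{ASS} for general facts. The \emph{top} of a module $X$ is $X/\rad X$. A module $X$ is projective if and only if $\Ext^1_A(X,S)=0$ for all simple modules $S$. If $A$ is split, then its \emph{quiver} has a vertex for each isomorphism class of simple modules, and $\dim\Ext^1_A(S,T)$ arrows from $S$ to $T$. We shall use the duality $\Ext^1_A(S,T)\cong D\Tor_1^A(D(T),S)$ and a standard formula (cf.~\cite[Chapter~VI]{CE}).

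\begin{Lemma}\label{l:tor}
Let $e,f\in A$ be idempotents, $N\subseteq Ae$ a left ideal and $N'\subseteq fA$ a right ideal. Then
\[\Tor_1^A(fA/N',Ae/N)\cong(N'\cap N)/N'N,\]
compatibly with endomorphisms of $fA$ preserving $N'$ and of $Ae$ preserving $N$.
\end{Lemma}
\begin{proof}
Tensor $0\to N\to Ae\to Ae/N\to0$ with $fA/N'$. Since $Ae$ is projective, $\Tor_1$ is naturally the kernel of $fN/N'N\to fAe/N'e$, and $fN\cap N'e=N'\cap N$.
\end{proof}

\subsection{The representation theory of finite monoids}
For a $\Bbbk G_e$-module $V$, let $\Coind(V)$ be the space of $G_e$-equivariant maps $\phi\colon R_e\to V$. It is an $A$-module in which $(m\phi)(r)$ is $\phi(rm)$ if $rm\in R_e$, and is $0$ otherwise. There is a homomorphism, natural in $V$,
\[\varphi_V\colon\Bbbk L_e\otimes_{\Bbbk G_e}V\to\Coind(V),\qquad\varphi_V(x\otimes v)(r)=\pi_e(rx)v.\]
In coordinates it is multiplication by $P$ on columns with entries in $V$.

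We use the Clifford--Munn--Ponizovskii theorem in the following form, valid over any field~\cite[Chapters~4 and~5]{repbook}. If $V$ is simple, then the image $V^\sharp$ of $\varphi_V$ is simple and equals $Ae\Coind(V)$. One has $eV^\sharp\cong V$, and the set of elements of $M$ annihilating $V^\sharp$ is $I(e)$. We call $J_e$ the \emph{apex} of $V^\sharp$. Taking one $e$ from each regular $\mathscr J$-class, every simple $A$-module arises exactly once in this way. Moreover, $\End_A(V^\sharp)\cong\End_{\Bbbk G_e}(V)$ by~\cite[Proposition~4.6]{MS}. If $S$ is any simple $A$-module, then $eS$ is zero or a simple $\Bbbk[eMe]$-module.

For each simple $\Bbbk G_e$-module $V$ fix a primitive idempotent $\eta_V\in\Bbbk G_e$ with $\eta_VV\neq0$. Then $\Bbbk G_e\eta_V$ is the projective cover of $V$, and it is $V$ itself in good characteristic.

\begin{Lemma}\label{l:top}
Let $X$ be an $A$-module. Suppose that, for simple $S$, the space $\Hom_A(X,S)$ is isomorphic to $\eta_VS$ if $S$ has apex $J_e$, and is zero otherwise. Then $X$ has top $V^\sharp$.
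\end{Lemma}
\begin{proof}
If $W$ is a simple $\Bbbk G_e$-module, then $\eta_VW^\sharp\cong\eta_VW$. This is zero unless $W\cong V$, and $\dim\eta_VV=\dim\End_{\Bbbk G_e}(V)=\dim\End_A(V^\sharp)$.
\end{proof}

\begin{Lemma}\label{l:coind}
The sandwich matrix of $J_e$ is right invertible if and only if $\Coind(V)=V^\sharp$ for every simple $\Bbbk G_e$-module $V$.
\end{Lemma}
\begin{proof}
Let $C$ be the cokernel of $P$, viewed as a map of free right $\Bbbk G_e$-modules. Then $P$ is right invertible if and only if $C=0$. This happens if and only if $C\otimes_{\Bbbk G_e}V=\operatorname{coker}\varphi_V$ vanishes for all simple $V$.
\end{proof}

\section{Fountain monoids}

Two elements of $M$ are $\til{\mathscr L}$-equivalent if they have the same idempotent right identities. The class of $m$ is written $\til L_m$. Following~\cite{MS}, we call $M$ \emph{right Fountain} if every class contains an idempotent. For $e\in E(M)$, the set $Me\setminus\til L_e$ consists of those $m\in Me$ with $mf=m$ for some idempotent $f$ such that $ef\neq e$. It is therefore a left ideal, and $\Bbbk\til L_e$ is a quotient module of $Ae$.

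For a general monoid the following sets behave better than $\til L_e$:
\[K_e=\bigcup_{f<e}Mf,\qquad\wh L_e=Me\setminus K_e.\]
Here $f$ runs over idempotents, so $m\in\wh L_e$ means that $e$ is a minimal idempotent right identity of $m$. Clearly $K_e$ is a left ideal, possibly empty, contained in $I(e)e$. The use of minimal idempotents in stabilizers is standard in finite semigroup theory; compare~\cite[Section~3]{MS}.

\begin{Prop}\label{p:hat}
Let $e\in E(M)$.
\begin{enumerate}
\item $K_e=\{m\in Me\mid m\in mI(e)\}$. The regular elements of $\wh L_e$ are exactly the elements of $L_e$.
\item If $m\in Me$, then $m\in\wh L_g$ for some idempotent $g\leq e$.
\item If $m\in\wh L_e$ and $y\in M$, then $my\in R_m$ if and only if $ey\in R_e$. Consequently, $\Bbbk R_m$ is a quotient of the right module $\Bbbk R_e$.
\item $K_eG_e=K_e$. If $f\in E(M)$ is $\mathscr J$-equivalent to $e$, then some isomorphism $Me\to Mf$ of left $M$-sets takes $K_e$ onto $K_f$.
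\end{enumerate}
\end{Prop}
\begin{proof}
If $m=me=my$ with $y\in I(e)$, then $m=m(eye)^\omega$ and $(eye)^\omega<e$. The reverse inclusion in (1) is clear. A regular element $m=mm'm$ of $I(e)e$ lies in $mI(e)$, which proves the rest of (1). For (2), take $g\leq e$ minimal with $mg=m$.

Let $m\in\wh L_e$. If $eyz=e$, then $myz=m$. Conversely, if $myz=m$, then $m(eyz)=m$, so $eyz\notin I(e)$ by (1), and hence $ey\in R_e$. This equivalence shows that $r\mapsto mr$ maps $R_e$ onto $R_m$ and induces a module homomorphism, proving (3).

For (4), let $x\in eMf$ and $y\in fMe$ satisfy $xy=e$ and $yx=f$. Right multiplication by $x$ is an isomorphism $Me\to Mf$, whose inverse is right multiplication by $y$. If $g<e$, then $ygx<f$ and $Mgx=Mygx$. So $K_ex\subseteq K_f$, and equality follows by symmetry. Taking $f=e$ and $x\in G_e$ gives $K_eG_e=K_e$.
\end{proof}

\begin{Prop}\label{p:compare}
One has $L_e\subseteq\til L_e\subseteq\wh L_e$ for all $e\in E(M)$. The monoid $M$ is right Fountain if and only if $\til L_e=\wh L_e$ for all $e$.
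\end{Prop}
\begin{proof}
The first inclusion is clear. If $m\in\til L_e$ and $mf=m$ with $f\leq e$, then $f=ef=e$, which gives the second. If equality always holds, then $M$ is right Fountain by Proposition~\ref{p:hat}(2), applied with $e=1$.

Conversely, suppose that $m\in\wh L_e\cap\til L_g$ with $g\in E(M)$. From $me=m$ we get $ge=g$, and from $mg=m$ we get $g\notin I(e)$. Thus $g\in L_e$, and so $m\in\til L_e$.
\end{proof}

The next theorem shows that the Fountain hypothesis in~\cite{MS} follows from the hypothesis on sandwich matrices.

\begin{Thm}\label{t:fountain}
Suppose that no sandwich matrix of $M$ has two distinct rows with their zero entries in the same positions. Then $M$ is right Fountain. In particular, this is so if all sandwich matrices are right invertible for some nonzero commutative ring $\Bbbk$.
\end{Thm}
\begin{proof}
Let $m\in\wh L_e$ and $f\in E(M)$. If $ef=e$, then $mf=m$. Suppose conversely that $mf=m$. By Proposition~\ref{p:hat}(3), the element $r=ef$ lies in $R_e$, and for every $y\in M$ we have
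\[ry\in R_e\iff mfy\in R_m\iff my\in R_m\iff ey\in R_e.\]
Letting $y$ run over the $\rho_a$, we see that the rows indexed by the $G_e$-orbits of $r$ and of $e$ have the same zero entries. So these orbits coincide, that is, $r\in G_e$. Multiplying $rf=r$ on the left by $r^{-1}$ gives $ef=e$. Hence $\wh L_e=\til L_e$, and Proposition~\ref{p:compare} applies.

If $P$ is right invertible over $\Bbbk G_e$, then its image under the augmentation $\Bbbk G_e\to\Bbbk$ is a right invertible $0/1$-matrix with the same zero entries. Such a matrix has distinct rows.
\end{proof}

\section{Projective indecomposable modules}

By Proposition~\ref{p:hat}, $\Bbbk\wh L_e=Ae/\Bbbk K_e$ is an $A$-$\Bbbk G_e$-bimodule. If $\Bbbk$ is a field and $V$ is a simple $\Bbbk G_e$-module, put
\[\Delta(V)=\Bbbk\wh L_e\otimes_{\Bbbk G_e}\Bbbk G_e\eta_V\cong A\eta_V/\Bbbk K_e\eta_V.\]
Then $\Bbbk\wh L_e$ is a direct sum of modules of this form, and each $V$ occurs.

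\subsection{Projective modules from Green's classes}
For a regular monoid, the next proposition is the familiar orthogonality of standard and costandard modules (cf.~\cite{Putcha,rrbg}). Passing from $L_e$ to $\wh L_e$ makes it true for all monoids.

\begin{Prop}\label{p:orth}
Let $\Bbbk$ be a field, $e,g\in E(M)$, $W$ a simple $\Bbbk G_g$-module and $C=\Coind(W)$.
\begin{enumerate}
\item Every homomorphism $\Bbbk\wh L_e\to C$ has image in $W^\sharp$, and is zero unless $J_e=J_g$.
\item $\Ext^1_A(\Bbbk\wh L_e,C)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
A homomorphism is given by an element $\phi\in eC$ with $K_e\phi=0$. For $r\in R_g$ we have $\phi(r)=(r\phi)(g)=(re\phi)(g)$. This vanishes unless $re\in R_g\cap\wh L_e$, in which case $re\in L_e$ by Proposition~\ref{p:hat}(1). So $\phi\neq0$ forces $J_e=J_g$, and then $A\phi\subseteq AeC=AgC=W^\sharp$. This proves (1).

For (2), we must extend each homomorphism $\alpha\colon\Bbbk K_e\to C$ to $Ae$. Put $\beta(x)=\alpha(x)(g)$ for $x\in K_e$. If $r\in R_g$, then
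\begin{equation}\label{eq:beta}
\alpha(x)(r)=(r\alpha(x))(g)=\beta(rx).
\end{equation}
Write $x=xf$ with $f<e$. Then $\beta(rx)=(rx\,\alpha(f))(g)$, and so $\beta(rx)=0$ whenever $rx\notin R_g$.

Define $\phi\colon R_g\to W$ to be $\beta$ on $R_g\cap K_e$ and zero elsewhere. The set $R_g\cap K_e$ is $G_g$-invariant. For $r$ in this set and $h\in G_g$, equation~\eqref{eq:beta} gives $\beta(hr)=\alpha(r)(h)=h\beta(r)$. Thus $\phi\in C$. Finally, for $x\in K_e$ and $r\in R_g$ we have $(x\phi)(r)=\beta(rx)=\alpha(x)(r)$, whether or not $rx\in R_g$. So $a\mapsto a\phi$ extends $\alpha$.
\end{proof}

We can now decide, one simple module at a time, when $\wh L_e$ yields the projective cover.

\begin{Thm}\label{t:local}
Let $M$ be any finite monoid, $\Bbbk$ any field and $V$ a simple $\Bbbk G_e$-module. Then $\Delta(V)$ has top $V^\sharp$, and for every simple module $W^\sharp$ one has
\[\Ext^1_A(\Delta(V),W^\sharp)\cong\Hom_A(\Delta(V),\Coind(W)/W^\sharp).\]
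The module $\Delta(V)$ is the projective cover of $V^\sharp$ if and only if $V^\sharp$ is not a composition factor of any of the modules $\Coind(W)/W^\sharp$.
\end{Thm}
\begin{proof}
Proposition~\ref{p:orth} passes to the direct summand $\Delta(V)$ of $\Bbbk\wh L_e$. By its first part, $\Hom_A(\Delta(V),S)=0$ for every simple $S$ whose apex is not $J_e$. If $S$ has apex $J_e$, then $K_eS=0$, and so $\Hom_A(\Delta(V),S)\cong\eta_VS$. Lemma~\ref{l:top} now gives the top.

Apply $\Hom_A(\Delta(V),-)$ to
\[0\longrightarrow W^\sharp\longrightarrow\Coind(W)\longrightarrow\Coind(W)/W^\sharp\longrightarrow0.\]
The first map in the long exact sequence is bijective by Proposition~\ref{p:orth}(1), and $\Ext^1_A(\Delta(V),\Coind(W))=0$ by Proposition~\ref{p:orth}(2). This gives the isomorphism.

Every nonzero quotient of $\Delta(V)$ has $V^\sharp$ as a composition factor. So if $V^\sharp$ occurs in no $\Coind(W)/W^\sharp$, then $\Ext^1_A(\Delta(V),-)$ vanishes on simple modules and $\Delta(V)$ is projective. Conversely, the projective cover of $V^\sharp$ maps nontrivially to every module in which $V^\sharp$ occurs. So if $\Delta(V)$ is projective, the isomorphism shows that $V^\sharp$ occurs in no $\Coind(W)/W^\sharp$.
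\end{proof}

Over a commutative ring we exhibit an idempotent. The device of raising a product to a high power is borrowed from~\cite{DHST,BBBS}.

\begin{Prop}\label{p:idempotent}
Let $e\in E(M)$, and suppose that the sandwich matrix of each regular $\mathscr J$-class $J<J_e$ has a right inverse $Q_J$. Let $v_J$ be obtained from $u(Q_J)e$ by deleting all terms outside $J$, and put
\[z=\prod_{J<J_e}(e-v_J),\qquad\epsilon=ez^n,\]
with the factors in any order. Then $\epsilon$ is idempotent and $\Bbbk\wh L_e\cong A\epsilon$.
\end{Prop}
\begin{proof}
Let $g\in J$ be idempotent. By~\eqref{eq:u}, $u(Q_J)$ acts as the identity on $\Bbbk R_g$. The deleted terms lie in $I(g)$ and act as zero. Hence $e-v_J$ annihilates $\Bbbk R_g$, and therefore so does $z$. The terms of $v_J$ are regular elements of $I(e)e$, so $v_J\in\Bbbk K_e$. It follows that $z$ and $\epsilon$ lie in $e+\Bbbk K_e$.

Let $x\in K_e$. By Proposition~\ref{p:hat}(2) and (3), $\Bbbk R_x$ is a quotient of $\Bbbk R_g$ for some $g<e$, and so $z$ annihilates it. Thus $xz$ is a linear combination of elements of $K_e$ strictly $\mathscr R$-below $x$. Iterating, we obtain $K_ez^n=0$, whence $K_e\epsilon=0$.

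Since $\epsilon\in e+\Bbbk K_e$, we get $\epsilon^2=e\epsilon=\epsilon$. Right multiplication by $\epsilon$ on $Ae$ kills $\Bbbk K_e$ and induces the identity modulo $\Bbbk K_e$. So its kernel is $\Bbbk K_e$, and its image is $A\epsilon$.
\end{proof}

The following theorem is~\cite[Theorem~4.7]{MS} with no assumption on the monoid or on the coefficients.

\begin{Thm}\label{t:main}
Let $M$ be a finite monoid and $\Bbbk$ a nonzero commutative ring. The conditions below are equivalent.
\begin{enumerate}
\item Every sandwich matrix of $M$ is right invertible.
\item The module $\Bbbk\til L_e$ is projective for every $e\in E(M)$.
\item $M$ is right Fountain and $A\cong\bigoplus_e\Bbbk\til L_e$ as a left module, where one idempotent $e$ is taken from each regular $\mathscr L$-class.
\end{enumerate}
If $\Bbbk$ is a field, of any characteristic, they are also equivalent to each of the following statements about all simple modules $V$ over all maximal subgroups.
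\begin{enumerate}
\setcounter{enumi}{3}
\item $\Coind(V)$ is simple.
\item $\Delta(V)$ is the projective cover of $V^\sharp$.
\end{enumerate}
In that case $\Delta(V)=\Bbbk\til L_e\otimes_{\Bbbk G_e}\Bbbk G_e\eta_V$.
\end{Thm}
\begin{proof}
Over a field, (1) is equivalent to (4) by Lemma~\ref{l:coind}, and (4) is equivalent to (5) by Theorem~\ref{t:local}.

Assume (1). Then $M$ is right Fountain by Theorem~\ref{t:fountain}, and so $\til L_e=\wh L_e$ for all $e$. This gives the last assertion. List idempotent representatives $e_1,\ldots,e_s$ of the regular $\mathscr L$-classes so that $Me_i\subseteq Me_j$ implies $i\leq j$. Put $M_i=Me_1\cup\cdots\cup Me_i$, so that $M_0=\emptyset$ and $M_s=M$. Clearly $K_{e_i}\subseteq M_{i-1}$. If $m\in\til L_{e_i}$ and $me_j=m$, then $e_ie_j=e_i$, and so $j\geq i$. Therefore $Me_i\cap M_{i-1}=K_{e_i}$ and $\Bbbk M_i/\Bbbk M_{i-1}\cong\Bbbk\wh L_{e_i}$. These factors are projective by Proposition~\ref{p:idempotent}, so the filtration splits and (3) holds. Trivially (3) implies (2).

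Assume (2), and suppose first that $\Bbbk$ is a field. The kernel of $\Bbbk\wh L_e\to\Bbbk\til L_e$ is spanned by elements of $I(e)$. All simple quotients of $\Bbbk\wh L_e$ have apex $J_e$, so this kernel lies in the radical. It is also a direct summand, and hence it is zero. Thus each $\Bbbk\wh L_e$ is projective, which gives (5) and hence (1).

For general $\Bbbk$, condition (2) passes to every residue field $\Bbbk/\mathfrak m$. So the cokernel $C$ of any sandwich matrix is a finitely generated $\Bbbk$-module with $C=\mathfrak mC$ for all maximal ideals $\mathfrak m$. Therefore $C=0$, which is (1).
\end{proof}

By Lemma~\ref{l:ER}, the theorem applies to every monoid in $\mathbf{ER}$ over $\mathbb Z$. Over a field, its dual describes the injective indecomposables of a monoid with left invertible sandwich matrices. It also yields a Wedderburn--Malcev type decomposition with no assumption of separability.

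\begin{Cor}\label{c:split}
Suppose that all sandwich matrices are right invertible. Let $e_1,\ldots,e_s$ represent the regular $\mathscr J$-classes, and let $\ell_i$ be the number of $\mathscr L$-classes in $J_{e_i}$. Then $A$ is the direct sum of a nilpotent ideal and a unital subalgebra isomorphic to $\prod_iM_{\ell_i}(\Bbbk G_{e_i})$.
\end{Cor}
\begin{proof}
Let $B=\prod_i\End_{\Bbbk G_{e_i}}(\Bbbk R_{e_i})^{\mathrm{op}}\cong\prod_iM_{\ell_i}(\Bbbk G_{e_i})$, and let $\theta\colon A\to B$ be given by the right action of $A$. By Proposition~\ref{p:hat}(2) and (3), $\ker\theta$ annihilates every $\Bbbk R_m$, and so $(\ker\theta)^n=0$.

By Theorem~\ref{t:main} and Proposition~\ref{p:hat}(4), the left module $A$ is isomorphic to
\[U=\bigoplus_j\Bbbk\wh L_{e_j}\otimes_{\Bbbk G_{e_j}}\Bbbk R_{e_j},\]
where $A$ acts on the first factors. The right action of $B$ on the second factors gives a homomorphism $\iota\colon B\to\End_A(A)^{\mathrm{op}}=A$, for which $U\cong A$ as $A$-$B$-bimodules.

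Now $\Bbbk R_{e_i}\otimes_A\Bbbk\wh L_{e_j}$ has basis $R_{e_i}\cap\wh L_{e_j}$. By Proposition~\ref{p:hat}(1), this is $G_{e_i}$ if $i=j$ and is empty otherwise. So tensoring $U\cong A$ with $\Bbbk R_{e_i}$ gives a $\Bbbk G_{e_i}$-linear automorphism of $\Bbbk R_{e_i}$ that intertwines the natural action of $B$ with its action through $\theta\iota$. Hence $\theta\iota$ is an inner automorphism of $B$, and $A=\iota(B)\oplus\ker\theta$.
\end{proof}

\subsection{Projective modules of an arbitrary monoid}
We now drop every assumption on the sandwich matrices. Like Brown~\cite{Brown} for left regular bands, we use the spectral decomposition of a weighted sum of idempotents. What makes this possible in general is the following identity. For a regular $\mathscr J$-class $J$, let $\sigma_J$ be the sum of the idempotents of $J$.

\begin{Prop}\label{p:gram}
If $g\in J$ is idempotent, then $\sigma_J$ acts on $\mathbb ZL_g$ by the matrix $\Phi_g^T\Phi_g$.
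\end{Prop}
\begin{proof}
Fix $x,y\in L_g$. We must show that the sets
\[\{r\in R_g\mid rx=g=ry\}\quad\text{and}\quad\{f\in E(M)\cap J\mid fx=y\}\]
have the same size. If $r$ is in the first set, then $yr$ is an idempotent of $J$ with $yrx=y$. The map $r\mapsto yr$ is injective, because $y'y=g$ for some $y'\in M$ and then $r=y'yr$.

Let $f$ be in the second set. Then $fy=y$, so $f\in yM$ by stability. Write $f=yr$ with $r\in gM$. We get $rx=y'fx=g$ and $ry=y'fy=g$, and in particular $r\in R_g$. So the map is onto.
\end{proof}

\begin{Prop}\label{p:invertible}
Let $t\geq n^n$ be an integer and let $\Bbbk$ be a field of characteristic zero. Then
\[w=\sum_{1\neq f\in E(M)}t^{|MfM|}f\]
acts invertibly on each simple $A$-module whose apex is not the group of units.
\end{Prop}
\begin{proof}
Let $V^\sharp$ have apex $J=J_g$ with $1\notin J$. The $\mathbb ZM$-module $\Lambda=\mathbb ZL_g/\ker\Phi_g$ is free abelian of rank at most $n$. For $0\neq v\in V$, the map $x\mapsto\varphi_V(x\otimes v)$ shows that $V^\sharp$ is a quotient of $\Bbbk\otimes\Lambda$. So it suffices to show that $w$ has nonzero determinant on $\Lambda$.

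The real symmetric matrix $\Phi_g^T\Phi_g$ is positive semidefinite and has the same kernel as $\Phi_g$. By Proposition~\ref{p:gram}, the eigenvalues of $\sigma_J$ on $\Lambda$ are therefore positive. They are less than $n$, since the entries of the matrix are nonnegative and each column sum is at most the number of idempotents in $J$. Thus the determinant $d$ of $\sigma_J$ on $\Lambda$ is an integer with $0<d<t$.

An idempotent $f\notin J$ either lies in $I(g)$ and annihilates $\Lambda$, or satisfies $|MfM|>|MgM|$. So $w$ acts on $\Lambda$ as $t^{|MgM|}(\sigma_J+tY)$ for an integer matrix $Y$. Finally, $\det(\sigma_J+tY)\equiv d\not\equiv0\pmod t$.
\end{proof}

\begin{Thm}\label{t:char0}
Let $M$ be any monoid of order $n$ and $\Bbbk$ a field of characteristic zero. Fix an integer $t\geq n^n$, and for $e\in E(M)$ put
\[w_e=\sum_{f<e}t^{|eMfMe|}f,\qquad\Pi_e=\{a\in\Bbbk Me\mid aw_e^n=0\},\]
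the sum being over idempotents. Then $\Pi_e$ is an $A$-$\Bbbk G_e$-bimodule, and $\Pi_e\otimes_{\Bbbk G_e}V$ is the projective cover of $V^\sharp$ for each simple $\Bbbk G_e$-module $V$. The natural map $\Pi_e\to\Bbbk\wh L_e$ is a projective cover. In particular, $\Pi_e\cong\Bbbk\til L_e$ under the conditions of Theorem~\ref{t:main}.
\end{Thm}
\begin{proof}
Conjugation by $G_e$ permutes the idempotents $f<e$ and preserves their weights. So $w_e$ commutes with $G_e$, and $\Pi_e$ is a bimodule. The algebra $\Bbbk[eMe]$ has dimension at most $n$. Hence, by Fitting's lemma, there is an idempotent $\epsilon$ that is a polynomial in $w_e$ (with $w_e^0=e$) and satisfies $\epsilon w_e^n=0$ and $e-\epsilon\in Aw_e^n$. Then $\Pi_e=A\epsilon$, and $\epsilon$ commutes with $G_e$. Therefore $\Pi_e\otimes_{\Bbbk G_e}V\cong A\epsilon\eta_V$ is projective, and its space of homomorphisms to a module $S$ is $\eta_V\epsilon S$.

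Let $S$ be simple with apex $J_g$. If $J_g=J_e$, then $w_eS=0$, and so $\epsilon$ acts on $S$ as $e$ does. If $eS=0$, then $\epsilon S=0$. In the remaining case $J_g<J_e$, and we write $g=xey$. The element $m=eygxe$ satisfies $xmy=g$, and so lies in $J_g$. It is thus a nonunit of $eMe$ that does not annihilate $eS$. Proposition~\ref{p:invertible}, applied to the monoid $eMe$ and its simple module $eS$, shows that $w_e$ is invertible on $eS$. Hence $\epsilon S=0$. By Lemma~\ref{l:top}, the top of $A\epsilon\eta_V$ is $V^\sharp$.

Since $e-\epsilon\in\Bbbk K_e$, the map $\Pi_e\to\Bbbk\wh L_e$ is onto. The two modules have isomorphic tops by the above and Theorem~\ref{t:local}, so the map is a projective cover.
\end{proof}

Thus $\Pi_e$ is the null space of an integer matrix that is read directly from the multiplication table. In positive characteristic the positivity argument is lost, and we substitute a choice of generalized inverses. Every matrix over a semisimple algebra is regular. So for each regular $\mathscr J$-class $J$, with sandwich matrix $P$, we can choose $Q_J$ with $PQ_JP\equiv P$ modulo the radical of the group algebra. The rest is the usual lifting of idempotents.

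\begin{Prop}\label{p:anyfield}
Let $\Bbbk$ be any field and $V$ a simple $\Bbbk G_e$-module. Put
\[y=\eta_V\Bigl(\prod_{J<J_e}\bigl(e-e\,u(Q_J)\,e\bigr)\Bigr)\eta_V,\]
the product being over regular $\mathscr J$-classes in any order. Then $Ay^n$ is the projective cover of $V^\sharp$.
\end{Prop}
\begin{proof}
A simple module $W^\sharp$ with apex $J$ is the space of columns over $W$ modulo the null space of $P$. On it $u(Q_J)$ acts by $Q_JP$, which induces the identity. So $y$ annihilates all simple modules with apex below $J_e$, as well as those annihilated by $e$. On simple modules with apex $J_e$ it acts as $\eta_V$.

It follows that $y^2-y$ is nilpotent, and so $y^n(y-1)^n=0$. Choose a polynomial $p$ with $p\equiv0\bmod x^n$ and $p\equiv1\bmod(x-1)^n$. Then $p(y)$ is an idempotent with $Ap(y)=Ay^n$, and it acts on each simple module as $y$ does. Now apply Lemma~\ref{l:top}.
\end{proof}

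\section{Quivers of arbitrary finite monoids}

In this section $\Bbbk$ is a field, $e,f\in E(M)$ and $\jj_e=\rad\Bbbk G_e$. We identify $\Bbbk G_f$-$\Bbbk G_e$-bimodules with $\Bbbk[G_f\times G_e]$-modules. Define left ideals of $A$ by
\[N_e=\{a\in Ae\mid\pi_e(eAa)=0\},\qquad\ov N_e=\{a\in Ae\mid\pi_e(eAa)\subseteq\jj_e\}.\]
Both are invariant under right multiplication by $G_e$. Regarding $\Bbbk L_e$ as a subspace of $A$, we have
\[N_e=\Bbbk[I(e)e]\oplus Z_e,\qquad\ov N_e=\Bbbk[I(e)e]\oplus\ov Z_e.\]
Here $Z_e$ consists of the columns $c$ with $Pc=0$, and $\ov Z_e$ of those with $Pc\equiv0\bmod\jj_e$. Dually, the rows annihilating the sandwich matrix of $J_f$, exactly or modulo $\jj_f$, form subspaces $Z'_f$ and $\ov Z{}'_f$ of $\Bbbk R_f$. They give right ideals
\[N'_f=\Bbbk[fI(f)]\oplus Z'_f,\qquad\ov N{}'_f=\Bbbk[fI(f)]\oplus\ov Z{}'_f.\]
Define the following subquotients of the permutation module $\Bbbk[fMe]$:
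\[\EE(e,f)=\frac{N'_f\cap N_e}{N'_fN_e},\qquad\ov\EE(e,f)=\frac{\ov N{}'_f\cap\ov N_e}{\ov N{}'_f\ov N_e}.\]
They coincide in good characteristic. The next theorem is an application of Lemma~\ref{l:tor}; its point is that these ideals come straight from the sandwich matrices, so no idempotents of $A$ have to be lifted.

\begin{Thm}\label{t:quiver}
Let $M$ be any finite monoid and $\Bbbk$ any field. If $V$ is a simple $\Bbbk G_e$-module and $W$ is a simple $\Bbbk G_f$-module, then
\[\Ext^1_A(V^\sharp,W^\sharp)\cong\Hom_{G_f\times G_e}\bigl(\ov\EE(e,f),\Hom_\Bbbk(V,W)\bigr).\]
If $\Bbbk$ is a splitting field for the maximal subgroups, then the number of arrows from $V^\sharp$ to $W^\sharp$ is the multiplicity of $W\otimes D(V)$ in the semisimple module $\ov\EE(e,f)$.
\end{Thm}
\begin{proof}
By the definition of $\ov Z_e$, the bimodule $Ae/\ov N_e$ is the image of $\varphi_{\Bbbk G_e/\jj_e}$. Since $V\cong(\Bbbk G_e/\jj_e)\eta_V$, naturality of $\varphi$ gives $(Ae/\ov N_e)\eta_V\cong V^\sharp$. Dually, $\eta_W(fA/\ov N{}'_f)$ is the simple right module with apex $J_f$ corresponding to $D(W)$, which is $D(W^\sharp)$.

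As $\jj_f\subseteq\ov N{}'_f$ and $\jj_e\subseteq\ov N_e$, both radicals annihilate $\ov\EE(e,f)$. Lemma~\ref{l:tor} therefore gives
\[\Tor_1^A(D(W^\sharp),V^\sharp)\cong\eta_W\ov\EE(e,f)\eta_V\cong D(W)\otimes_{\Bbbk G_f}\ov\EE(e,f)\otimes_{\Bbbk G_e}V.\]
Taking duals proves the first statement. Over a splitting field, $\Bbbk G_f/\jj_f\otimes\Bbbk G_e/\jj_e$ is split semisimple and $\Hom_\Bbbk(V,W)\cong W\otimes D(V)$ is one of its simple modules. The second statement follows.
\end{proof}

To compute the quiver we need only one idempotent from each regular $\mathscr J$-class. So from now on \emph{we assume that $e=f$ or $J_e\neq J_f$}. Extending the definition given in~\cite{MS} for block groups, put
\[\Irr(e,f)=\bigl(fI(f)\cap I(e)e\bigr)\setminus fI(f)I(e)e.\]
This is a $G_f\times G_e$-set. It gives a presentation of $\EE(e,f)$, and hence of the quiver of any monoid in good characteristic.

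\begin{Prop}\label{p:presentation}
The module $\EE(e,f)$ is the quotient of
\[\Bbbk\Irr(e,f)\oplus(Z_e\cap fA)\oplus(Z'_f\cap Ae)\]
by the span of the products $yx$ with $y\in fI(f)\cup Z'_f$ and $x\in I(e)e\cup Z_e$, where elements of $fI(f)I(e)e$ are read as zero.
\end{Prop}
\begin{proof}
If $J_e\neq J_f$, then $fMe$ is the disjoint union of $fI(f)\cap I(e)e$, the subset $fM\cap L_e$ of $I(f)$, and the subset $R_f\cap Me$ of $I(e)$. If $e=f$, then it is the disjoint union of $eI(e)e$ and $G_e$, and both $Z_e$ and $Z'_e$ meet $\Bbbk G_e$ trivially. In either case
\[N'_f\cap N_e=\Bbbk[fI(f)\cap I(e)e]\oplus(Z_e\cap fA)\oplus(Z'_f\cap Ae).\]
The listed products span $N'_fN_e$, and they include the elements of $fI(f)I(e)e$.
\end{proof}

\begin{Example}\label{e:char}
Let $C$ be a finite abelian group. Let $M$ consist of $1$, $0$ and symbols $x_c,y_c,z_c$ for $c\in C$, with
\[x_bx_c=x_b,\qquad y_by_c=y_c,\qquad y_bx_c=z_{b+c},\qquad y_bz_c=z_c=z_cx_b,\]
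and with all other products of nonidentity elements equal to $0$. This is an aperiodic monoid. For $e=x_0$ and $f=y_0$ we have $\Irr(e,f)=\{z_c\mid c\in C\}$, and the only nontrivial relations are $(y_a-y_b)(x_c-x_d)=0$. So $\EE(e,f)$ is $\Bbbk C$ modulo the square of its augmentation ideal. There are $1+\dim(\Bbbk\otimes_{\mathbb Z}C)$ arrows from $J_e$ to $J_f$, a number that depends on the characteristic.
\end{Example}

\subsection{Quivers of monoids with regular sandwich matrices}
A sandwich matrix is regular in good characteristic. It is regular in every characteristic if it is left or right invertible, or if all its entries are the identity. So the next theorem covers both the rectangular monoids of~\cite{DO} and all monoids satisfying the conditions of Theorem~\ref{t:main}.

\begin{Thm}\label{t:regular}
Suppose that the sandwich matrices of $J_e$ and $J_f$ are regular. Let $V$ be a simple $\Bbbk G_e$-module and $W$ a simple $\Bbbk G_f$-module, and put
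\[H=\Hom_{G_f\times G_e}\bigl(\EE(e,f),\Hom_\Bbbk(V,W)\bigr).\]
Then
\[\Ext^1_A(V^\sharp,W^\sharp)\cong\begin{cases}H,&\text{if }J_e\neq J_f,\\ \Ext^1_{\Bbbk G_e}(V,W)\oplus H,&\text{if }e=f.\end{cases}\]
\end{Thm}
\begin{proof}
Write $N=N_e$, $N'=N'_f$, $\EE=\EE(e,f)$ and $Y=fAe$. Let $P$ be the sandwich matrix of $J_e$, with $PQP=P$. If $Pc\equiv0\bmod\jj_e$, then $c=(c-QPc)+QPc$, where the first term lies in $Z_e$ and the second has entries in $\jj_e$. Thus $\ov N_e=N+Ae\jj_e$, and dually $\ov N{}'_f=N'+\jj_ffA$. Consequently
\begin{equation}\label{eq:product}
\ov N{}'_f\ov N_e=N'N+N'e\jj_e+\jj_ffN+\jj_fY\jj_e.
\end{equation}
As a right $\Bbbk G_e$-module, $Ae/N$ is the image of $P$, which equals the image of the idempotent matrix $PQ$. So it is projective, and hence so is its summand $Y/fN$. Thus $fN$ is a direct summand of the right $\Bbbk G_e$-module $Y$, and
\begin{equation}\label{eq:pure}
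fN\cap Y\jj_e=fN\jj_e.
\end{equation}

Suppose that $J_e\neq J_f$. By left-right symmetry we may assume that $f\notin MeM$. Then $fMe\subseteq fI(f)$, and so $N'e=Y$. Hence $N'\cap N=fN$ and $\ov N{}'_f\cap\ov N_e=fN+Y\jj_e$. The right side of~\eqref{eq:product} becomes $N'N+\jj_ffN+Y\jj_e$. Since $N'N+\jj_ffN\subseteq fN$, the modular law and~\eqref{eq:pure} give
\[\ov\EE(e,f)\cong\frac{fN}{N'N+\jj_ffN+fN\jj_e}=\frac{\EE}{\jj_f\EE+\EE\jj_e}.\]
Both radicals annihilate $\Hom_\Bbbk(V,W)$, so Theorem~\ref{t:quiver} gives the result.

Suppose that $e=f$, and put $\jj=\jj_e$ and $Y_0=\ker\pi_e$. Then $Y=\Bbbk G_e\oplus Y_0$ and $eN=N'e=Y_0$. Also $\ov N{}'_e\cap\ov N_e=\jj\oplus Y_0$. By~\eqref{eq:product},
\[\ov N{}'_e\ov N_e=\jj^2\oplus(N'N+Y_0\jj+\jj Y_0).\]
Therefore $\ov\EE(e,e)\cong\jj/\jj^2\oplus\EE/(\jj\EE+\EE\jj)$. We now apply Theorem~\ref{t:quiver} twice, to $M$ and to the monoid $G_e$. The second application shows that the summand $\jj/\jj^2$ contributes $\Ext^1_{\Bbbk G_e}(V,W)$.
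\end{proof}

Regularity cannot be omitted. In characteristic $2$, adjoin an identity to the Rees matrix semigroup over $G_e=\{e,g\}$ with sandwich matrix $\left(\begin{smallmatrix}e&e\\e&g\end{smallmatrix}\right)$. Then $\ov N{}'_e\cap\ov N_e=\jj_e$ is spanned by $g-e=(\lambda_1-\lambda_2)(\rho_1-\rho_2)$, which lies in $\ov N{}'_e\ov N_e$. So $\ov\EE(e,e)=0$, although $\Ext^1_{\Bbbk G_e}(\Bbbk,\Bbbk)\neq0$. This phenomenon was noticed in~\cite{rrbg}.

\begin{Cor}\label{c:block}
If the sandwich matrix of $J_e$ is left invertible and that of $J_f$ is right invertible, then Theorem~\ref{t:regular} holds with $\EE(e,f)=\Bbbk\Irr(e,f)$. In particular, this is so for every block group over every field.
\end{Cor}
\begin{proof}
Here $Z_e=0=Z'_f$, so Proposition~\ref{p:presentation} applies. For block groups use Lemma~\ref{l:ER} and its dual.
\end{proof}

\subsection{Quivers of monoids in $\mathbf{ER}$}
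Let $M\in\mathbf{ER}$, and recall the map $x\mapsto x^*$ of Lemma~\ref{l:ER}. Extend it to $Me$ by putting $x^*=0$ for $x\notin L_e$. Following~\cite{MS}, let $\equiv$ be the least equivalence relation on $fI(f)e$ such that $zx\equiv zy$ whenever $z\in fI(f)$ and $x,y\in L_e$ satisfy $x^*=y^*$. Let $X$ be the $G_f\times G_e$-set of classes that do not meet $fI(f)I(e)e$. The next result removes the restriction on the characteristic from~\cite[Theorem~5.10]{MS}.

\begin{Cor}\label{c:ER}
Let $M\in\mathbf{ER}$ and let $\Bbbk$ be any field. Then $[x]\mapsto x^*$ defines a linear map $\partial\colon\Bbbk X\to\Bbbk R_e$, and Theorem~\ref{t:regular} holds with $\EE(e,f)=\ker\partial$. The dimension of $\EE(e,f)$ is independent of $\Bbbk$.
\end{Cor}
\begin{proof}
By Lemma~\ref{l:ER}, the sandwich matrices are right invertible. Hence they are regular and $N'_f=\Bbbk[fI(f)]$. The matrix $\Phi_e$ represents $x\mapsto x^*$ on $\Bbbk L_e$, so $N_e$ is the kernel of the linear extension of this map to $Ae$. It is spanned by $I(e)e$ and the differences $x-y$ with $x,y\in L_e$ and $x^*=y^*$.

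It follows that $\Bbbk[fI(f)e]/N'_fN_e=\Bbbk X$. Since $N'_fN_e\subseteq N_e$, the map $\partial$ is well defined, and its kernel is $(N'_f\cap N_e)/N'_fN_e$. Finally, $\partial$ sends each basis element to a basis element or to zero, so its rank does not depend on $\Bbbk$.
\end{proof}

Our last result extends the monoid case of the main theorem of~\cite{Rtrivial}. We use Steinberg's criterion~\cite[Theorem~4.2]{Rtrivial}, proved in~\cite{Band}. It says the following. Suppose that a ring is free as an abelian group and has a nilpotent ideal $\mathfrak J$ with quotient $\mathbb Z^s$, and that $\mathfrak J/\mathfrak J^2$ is free abelian of finite rank. Then the ring is the quotient of the integral path algebra of a finite quiver by an admissible ideal.

\begin{Cor}
If $M\in\mathbf{ER}$ is aperiodic, then $\mathbb ZM$ is Morita equivalent to $\mathbb Z\Gamma/I$ for a finite quiver $\Gamma$ and an admissible ideal $I$.
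\end{Cor}
\begin{proof}
By Corollary~\ref{c:split}, $\mathbb ZM=B\oplus\mathfrak n$ with $B\cong\prod_{i=1}^sM_{\ell_i}(\mathbb Z)$ and $\mathfrak n$ a nilpotent ideal. Let $\epsilon\in B$ be the sum of the $(1,1)$ matrix units. Then $1\in B\epsilon B$, so $\mathbb ZM$ is Morita equivalent to $\epsilon\mathbb ZM\epsilon=\mathbb Z^s\oplus\mathfrak J$, where $\mathfrak J=\epsilon\mathfrak n\epsilon$.

For each field $\Bbbk$, the algebra $\Bbbk\otimes\epsilon\mathbb ZM\epsilon$ is the basic algebra of $\Bbbk M$, and its radical is $\Bbbk\otimes\mathfrak J$. Hence $\dim(\Bbbk\otimes\mathfrak J/\mathfrak J^2)$ is the number of arrows in the quiver of $\Bbbk M$. By Corollary~\ref{c:ER} this number is independent of $\Bbbk$. So the finitely generated abelian group $\mathfrak J/\mathfrak J^2$ is free, and the criterion applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.

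\bibitem{BBBS} C.~Berg, N.~Bergeron, S.~Bhargava and F.~Saliola, Primitive orthogonal idempotents for $R$-trivial monoids, \emph{J. Algebra} 348 (2011), 446--461.

\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore, A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements, \emph{Duke Math. J.} 99 (1999), 135--174.

\bibitem{Brown} K.~S. Brown, Semigroups, rings, and Markov chains, \emph{J. Theoret. Probab.} 13 (2000), 871--938.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{DHST} T.~Denton, F.~Hivert, A.~Schilling and N.~M. Thi\'ery, On the representation theory of finite $\mathscr J$-trivial monoids, \emph{S\'em. Lothar. Combin.} 64 (2011), Art.~B64d.

\bibitem{MStein} S.~Margolis and I.~Stein, Ehresmann semigroups whose categories are EI and their representation theory: extended version, arXiv:2008.06852.

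\bibitem{rrbg} S.~Margolis and B.~Steinberg, The quiver of an algebra associated to the Mantaci--Reutenauer descent algebra and the homology of regular semigroups, \emph{Algebr. Represent. Theory} 14 (2011), 131--159.

\bibitem{DO} S.~Margolis and B.~Steinberg, Quivers of monoids with basic algebras, \emph{Compos. Math.} 148 (2012), 1516--1560.

\bibitem{MS} S.~Margolis and B.~Steinberg, Projective indecomposable modules and quivers for monoid algebras, arXiv:1706.05425.

\bibitem{Putcha} M.~S. Putcha, Complex representations of finite monoids II. Highest weight categories and quivers, \emph{J. Algebra} 205 (1998), 53--76.

\bibitem{qtheor} J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.

\bibitem{Saliola} F.~V. Saliola, The quiver of the semigroup algebra of a left regular band, \emph{Internat. J. Algebra Comput.} 17 (2007), 1593--1610.

\bibitem{Stein} I.~Stein, Algebras of reduced $E$-Fountain semigroups and the generalized ample identity II, arXiv:2209.07112.

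\bibitem{repbook} B.~Steinberg, \emph{Representation theory of finite monoids}, Springer, 2016.

\bibitem{Modular} B.~Steinberg, The modular representation theory of monoids, arXiv:2305.08251.

\bibitem{Topology} B.~Steinberg, Topology and monoid representations I: Foundations, arXiv:2306.16379.

\bibitem{Band} B.~Steinberg, Quiver presentations for band algebras are defined over the integers, arXiv:2601.06587.

\bibitem{Rtrivial} B.~Steinberg, Integral quiver presentations for $\mathscr R$-trivial semigroup algebras, arXiv:2609.15874.

\bibitem{Thiery} N.~M. Thi\'ery, Cartan invariant matrices for finite monoids, in \emph{FPSAC 2012}, Discrete Math. Theor. Comput. Sci. Proc., 2012.

\end{thebibliography}
\end{document}
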